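\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\I}{\mathcal{I}}
\newcommand{\SL}{\mathrm{SL}}

\title[The vanishing problem for two-row plethysm coefficients]{On the vanishing problem\\for two-row plethysm coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lhou and Willenbring asked which irreducible $\SL_2$-modules occur when an irreducible representation of $\SL_n$ is restricted to the principal $\SL_2$. An equivalent problem is to decide when a plethysm coefficient $\langle s_\mu[s_\nu],s_\tau\rangle$ vanishes, if $\tau$ has at most two rows. We give a complete and explicit answer, for every $n$ and every highest weight. For instance, if the weight involves at least three fundamental weights, then all modules allowed by degree and parity occur, with exactly one exception. Our main tool is the extension of the KOH theorem to Schur functions.
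\end{abstract}

\maketitle

\section{Introduction}

Let $V_j=\mathrm{Sym}^j(\mathbb{C}^2)$. The identification $\mathbb{C}^n=V_{n-1}$ defines the \emph{principal} homomorphism $\SL_2\to\SL_n$. H. Lhou and J. Willenbring \cite{LW} raised the question of which $V_j$ occur in the restriction of a given irreducible representation of $\SL_n$. They proved that for $n\ge3$ some $V_j$ with $j\le n-1$ always does. The goal of this note is to answer their question.

We write a nonzero dominant weight as $\la=\sum_ha_h\om_h=[a_1,\dots,a_{n-1}]$, and identify it with the partition having $a_h$ columns of height $h$. The restricted representation is the Schur module $P_\la=P^n_\la=S_\la(V_{n-1})$. It does not change if $\la$ is replaced by its \emph{dual} $[a_{n-1},\dots,a_1]$. Up to a power of $q$, its character $s_\la(1,q,\dots,q^{n-1})$ is
\begin{equation}\label{weyl}
\prod_{1\le i<j\le n}\frac{1-q^{\la_i-\la_j+j-i}}{1-q^{j-i}}=\sum_{r=0}^Nc_rq^r,\qquad N=\sum_h a_hh(n-h).
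\end{equation}
For $0\le r\le N/2$, the multiplicity of $V_{N-2r}$ in $P_\la$ is $c_r-c_{r-1}$. We call $j$ a \emph{gap} of $\la$ if $0\le j\le N$, $j\equiv N$ (mod 2), and $V_j$ does not occur in $P_\la$. The problem is to find all gaps.

This is also the vanishing problem for the plethysm coefficients $\langle s_\mu[s_\nu],s_\tau\rangle$ with $\tau=(\tau_1,\tau_2)\vdash|\mu||\nu|$. Such a coefficient is zero unless $\nu$ has at most two rows and $\mu$ has at most $n=\nu_1-\nu_2+1$ rows, and it is then the multiplicity of $V_{\tau_1-\tau_2}$ in $S_\mu(V_{n-1})$ (see \cite{PPS}). Columns of height $n$ do not affect this module and can be deleted.

Two cases are known. For $n=3$, the answer follows from Elliott's branching rule \cite{El}. If $\la$ is a row or a column, then (\ref{weyl}) is a $q$-binomial coefficient, and the answer comes from classical invariant theory and the strict unimodality theorem of Pak and Panova \cite{PP} (see also \cite{KUW,Za1}). For arbitrary $\la$, there is a recursion for the multiplicities \cite{KKSW}, and Pak, Panova and Swanson \cite{PPS} showed that they count certain marked trees. Neither result lists the multiplicities that vanish.

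We state our answer in two parts. The entries with $x=1$ in the first theorem, and the case $n=3$ of the second, are the known results just mentioned.

\begin{theorem}\label{rect}
Let $\la=a\om_k$ be a rectangle, and let $x\le y\le z$ be the integers $a,k,n-k$ in increasing order. The gaps of $\la$ are $N-2$ (if $N\ge2$) and those listed below.
\begin{center}
\begin{tabular}{l|l}
$(x,y,z)$ & gaps\\ \hline
$(1,1,z)$ & all $j<z$ with $j\equiv z\pmod 2$\\
$(1,2,z)$ & all $j<2z$ with $j\equiv 2z+2\pmod 4$\\
$(1,3,z)$, $z$ odd & $1$\\
$(1,3,z)$, $z\equiv0\pmod4$ & $2$\\
$(1,3,z)$, $z\equiv2\pmod4$ & $0,4$\\
$(1,4,4)$ & $2,6$\\
$(1,4,z)$ with $z\ge5$, $(1,6,6)$, $(2,2,z)$ & $2$\\
$(1,5,z)$ with $z=6,10,14$, $(1,7,10)$ & $0$\\
$(1,6,z)$ with $z=7,9,11,13$ & $0$\\
$(2,3,z)$ with $z=3,5,7$ & $0$
\end{tabular}
\end{center}
\end{theorem}

\begin{theorem}\label{main}
Assume that $\la$ is not a rectangle. If $n=3$, then $\la$ has exactly one gap, which is $2$ if $a_1$ and $a_2$ are both even, and $0$ otherwise. If $n\ge4$, then $\la$ has no positive gaps, and $0$ is a gap if and only if $\la$ or its dual is listed below, where $i\ge0$.
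\begin{center}
\begin{tabular}{l|l}
all $n\ge4$ & $\om_1+\om_{n-1}$, \ $2\om_1+\om_2$, \ $\om_1+\om_3$, \ $2\om_1+\om_{n-2}$\\
$n\equiv1\pmod4$ & $\om_1+\om_2$, \ $\om_1+\om_{n-2}$\\
$n\equiv3\pmod4$ & $\om_1+\om_2$, \ $2\om_1+\om_{n-1}$\\
$n=4$ & $[4i+2,1,0]$, $[4i+2,2,0]$, $[2,i+1,0]$,\\
 & $[4i+1,0,1]$, $[4i+4,0,2]$, $[1,1,1]$\\
$n=5$ & $[i+1,0,1,0]$, $[4,1,0,0]$, $[3,0,0,1]$, $[1,0,3,0]$, $[0,2,1,0]$\\
$n=6$ & $2\om_1+2\om_2$\\
$n=7$ & $\om_2+\om_3$, \ $\om_2+\om_4$\\
$n=8$ & $\om_1+\om_5$
\end{tabular}
\end{center}
\end{theorem}

Notice that the two theorems classify the irreducible representations of $\SL_n$ with a nonzero vector fixed by the principal $\SL_2$. They also give the smallest $j$ that occurs, which for $n\ge3$ is at most 3 unless $\la=\om_1$ or $\om_{n-1}$. Further, they give the optimal threshold in the conjecture of \cite[\S3]{PP} that $c_1<\dots<c_{\lfloor N/2\rfloor}$ when $\la$ has a large Durfee square. For $\la$ with fewer than $n$ rows, a square of side 8 is enough, while side 7 fails for $\la=(10^7)$ and $n=8$.

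Our strategy is the one Zanello used for Bergeron's positivity problem \cite{Za2} (see also \cite{SZ,Za1}). The KOH theorem \cite{OH,Zei} splits a $q$-binomial coefficient into unimodal terms with a common center, whose first differences therefore add up without cancellation. Zanello covers most degrees with one explicit family of terms, and the leftover degrees with another. We do the same with the version of KOH for Schur functions, where two groups of terms will supply our lower bounds. As in \cite{PP}, a semigroup property then propagates positivity. Apart from the known facts on $q$-binomial coefficients, the only calculation left is the expansion of (\ref{weyl}) for eighteen small weights.

Related computations of supports of $\SL_2$-modules appear in \cite[Appendix A]{Hua}. Lauda and Panova \cite{LP} have recently used a similar centered decomposition for Kronecker coefficients with a two-row partition. We do not know whether the vanishing of those coefficients has a description as explicit as ours.

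\section{Proof of Theorem \ref{rect}}

We use the language of $\SL_2$-modules, where a direct sum corresponds to a sum of symmetric unimodal polynomials with the same center. We say that $j$ is an \emph{order} of $U$ if $V_j\subseteq U$. The orders of each of our modules have a single parity. The largest order is the \emph{degree} of $U$, and the gaps of $U$ are defined as above. We call $U$ \emph{dense} if no two of its gaps differ by 2. By the Clebsch--Gordan rule, $V_j\subseteq V_i\otimes V_m$ if and only if $|j-m|\le i\le j+m$ and $i+j+m$ is even. In particular, $0$ is an order of $U\otimes U'$ if and only if $U$ and $U'$ have a common order.

Let $G(b,c)=G(c,b)=\mathrm{Sym}^b(V_c)$, whose character is $\binom{b+c}{b}_q$, and let $M(a,k,n-k)=P^n_{a\om_k}$. By (\ref{weyl}), the character of $M(x,y,z)$ is MacMahon's generating function for plane partitions in a box, so it is symmetric in $x,y,z$. Also, $M(1,y,z)=G(y,z)$.

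\begin{lemma}[\cite{PP,Sp,Za1}]\label{gauss}
Theorem \ref{rect} holds for $x=1$. In particular, $G(b,c)$ is dense for all $b,c\ge2$.
\end{lemma}

Indeed, $G(1,z)=V_z$ and $G(2,z)=V_{2z}\oplus V_{2z-4}\oplus\cdots$. The multiplicities of $V_j$ in $G(3,z)$ and $G(4,z)$ are the coefficients of $u^zv^j$ in the classical series
\begin{equation}\label{cayley}
\frac{1+u^3v^3}{(1-uv^3)(1-u^2v^2)(1-u^4)}\quad\text{and}\quad
\frac{1+u^3v^6}{(1-uv^4)(1-u^2v^4)(1-u^2)(1-u^3)},
\end{equation}
which count the covariants of binary cubics and quartics (see \cite[Ch.~3]{Sp}). For $z\ge y\ge5$, the theorem of \cite{PP,Za1} says that $N-2$ is the only gap, except for the nine pairs $(y,z)$ in our table. For these, the additional gap is read off from the coefficients.

Next is the KOH theorem for Schur functions. It is due to Kirillov \cite{Ki} and to Goodman, O'Hara and Stanton \cite{GOS}, and rests on work of Kirillov and Reshetikhin \cite{KR}. We use the form given in \cite{GOS} (see also \cite[\S3.2]{PPS}).

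\begin{lemma}[\cite{GOS}]\label{koh}
For any partition $\la$ of $s$ and any $n\ge1$,
$$s_\la(1,q,\dots,q^{n-1})=\sum_{d=0}^{n-1}\binom{s+n-1-d}{s}_qF_{\la,d}(q),$$
where $F_{\la,d}$ is independent of $n$, and is a sum of shifted products of $q$-binomial coefficients, each symmetric about degree $ds/2$.
\end{lemma}

Comparison with \cite[Proposition 7.19.12]{EC2} shows that $F_{\la,d}$ enumerates, by major index, the standard tableaux of shape $\la$ with $d$ descents. If $\la$ has $\ell$ rows, these exist only for $d\ge\ell-1$. Let $K_i$ be the module with character $F_{\la,\ell-1+i}$, and set $b=n-\ell$. The lemma becomes
\begin{equation}\label{dec}
P^n_\la=\big(G(b,s)\otimes K_0\big)\oplus\big(G(b-1,s)\otimes K_1\big)\oplus\dots\oplus K_b.
\end{equation}
Taking $n=\ell$ and $n=\ell+1$, we find
\begin{equation}\label{K}
K_0=P^\ell_\la\qquad\text{and}\qquad P^{\ell+1}_\la=(V_s\otimes K_0)\oplus K_1.
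\end{equation}

\begin{proof}[Proof of Theorem \ref{rect}]
By Lemma \ref{gauss}, we can assume $x\ge2$. Since $c_1=c_0=1$, the integer $N-2$ is a gap. Take $\la=(x^y)$ and $n=y+z$, so that $s=xy$ and $b=z$. By (\ref{K}), $K_0=V_0$ and $G(x,y)=V_s\oplus K_1$. Thus $s-4$ is an order of $K_1$, and
\begin{equation}\label{box}
M(x,y,z)\supseteq G(z,s)\oplus\big(G(z-1,s)\otimes V_{s-4}\big).
\end{equation}
For the shapes $(2,2)$ and $(2,2,2)$, which have two and five standard tableaux, the full decomposition (\ref{dec}) is
\begin{align}
M(2,2,z)&=G(z,4)\oplus G(z-1,4),\label{22}\\
M(2,3,z)&=G(z,6)\oplus\big(G(z-1,6)\otimes V_2\big)\oplus G(z-2,6).\label{23}
\end{align}
By Lemma \ref{gauss}, (\ref{22}) proves the theorem for $s=4$, and (\ref{23}) shows that $0$ is a gap of $M(2,3,z)$ for $z=3,5,7$. We check that, for $s\ge6$, the second summand of (\ref{box}) fills all other gaps of $G(z,s)$ different from $N-2$.

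If $z=3$, then $s=6$ or $9$. The gap 4 of $G(3,6)$ is filled by $V_4\otimes V_2$, and the gap 1 of $G(3,9)$ by $V_6\otimes V_5$. If $z\ge4$, a gap to be filled equals 0 or 2, so $zs$ is even, and it suffices that $s-4$ be an order of $G(z-1,s)$. By Lemma \ref{gauss}, this fails only for $s=6$ and $z=5,7$, where the gap is 0.
\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section, $\la$ is not a rectangle. We keep the notation $s,\ell,b$, and let $t$ be the degree of $K_0$. Then $t\ge1$ and $N=bs+t$, so the first term of (\ref{dec}) has full degree. For a hook, all standard tableaux have $\ell-1$ descents, and hence \emph{the first term is all of $P_\la$}. We start with two simple lemmas.

\begin{lemma}\label{tensor}
Let $U$ be dense of degree $D$, and let $m\ge1$. Then $U\otimes V_m$ has no gap $j\ge\max(1,m-D)$.
\end{lemma}

\begin{proof}
Let $\max(1,m-D)\le j\le m+D$ with $j\equiv m+D$ (mod 2), and set $i=|j-m|$. Then $i\le D$, so $i$ or $i+2$ is an order of $U$. Since $j,m\ge1$, we have $i+2\le j+m$, and the Clebsch--Gordan rule applies.
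\end{proof}

\begin{lemma}\label{sum}
Let $\mu,\nu$ be dominant weights. If $i$ is an order of $P^n_\mu$ and $j$ is an order of $P^n_\nu$, then $i+j$ is an order of $P^n_{\mu+\nu}$.
\end{lemma}

\begin{proof}
This is the standard semigroup argument. By the Borel--Weil theorem, the direct sum of the irreducible representations of $\SL_n$ is an integral domain graded by highest weight. In this ring, the product of two $\SL_2$-highest weight vectors of weights $i$ and $j$ is a nonzero highest weight vector of weight $i+j$.
\end{proof}

We include a proof of Elliott's case, since we need the recursion that comes with it.

\begin{proposition}\label{three}
Theorem \ref{main} holds for $n=3$. Moreover, if $\la=a\om_1+c\om_2$, then $K_1=0$ for $c=1$, and $K_1=P^3_{[a,c-2]}$ for $c\ge2$.
\end{proposition}

\begin{proof}
By (\ref{weyl}), $V_1\otimes P^3_{[a,c]}=V_a\otimes V_c\otimes V_{a+c+1}$. Setting $V_{-1}=0$, we have
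$$V_c\otimes V_{a+c+1}=(V_1\otimes V_{a+2c})\oplus(V_{c-2}\otimes V_{a+c-1}).$$
Canceling $V_1$ gives $P^3_{[a,c]}=(V_{a+2c}\otimes V_a)\oplus P^3_{[a,c-2]}$, where the last term is 0 if $c=1$. This determines $K_1$. The first summand has orders $2c,2c+2,\dots,2c+2a$, and $a\ge1$. Iterating, we see that for $c$ odd the only gap is 0. For $c$ even, we obtain every even order from 4 to $N$, and are left with $P^3_{[a,0]}=G(2,a)$. This adds the order 0 if $a$ is even, and the order 2 if $a$ is odd.
\end{proof}

From now on, $n\ge4$. Let $\I$ be the set of dominant weights $\mu$ such that 0 is an order of $P^n_\mu$. It is closed under duality and, by Lemma \ref{sum}, under addition. By Theorem \ref{rect},
\begin{equation}\label{gens}
4\om_1,\ 2\om_2\in\I;\qquad 2\om_1\in\I\text{ for $n$ odd};\qquad \om_2\in\I\text{ for $n$ even}.
\end{equation}
Set $\theta=\om_1+\om_{n-1}$ and $H_a=G(a,n-1)$. Pieri's rule gives
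\begin{equation}\label{pieri}
H_a\otimes H_c=P_{a\om_1+c\om_{n-1}}\oplus(H_{a-1}\otimes H_{c-1}).
\end{equation}

\begin{lemma}\label{ends}
The set $\I$ contains $2\theta$ and $3\theta$. It contains $3\om_1+2\om_{n-1}$ for $n$ odd, and $4\om_1+2\om_{n-1}$ for $n\ge6$ even. Also, $2$ is an order of $P_{2\theta}$.
\end{lemma}

\begin{proof}
We use (\ref{pieri}) and Lemma \ref{gauss}. The module $H_2\otimes H_2$ contains $\lceil n/2\rceil$ copies of $V_0$ and $\lfloor n/2\rfloor$ copies of $V_2$, while $H_1\otimes H_1$ contains one of each. This settles $2\theta$. For $3\theta$, note that $H_3$ has $3n/2-3$ distinct orders if $n$ is even, and at least $(3n-7)/2$ if $n$ is odd. Both numbers exceed $\lceil n/2\rceil$.

For $n$ odd, $H_3$ and $H_2$ share the orders $2n-2$ and $2n-6$, while $H_2\otimes H_1$ contains $V_0$ at most once. For $n\ge6$ even, $H_4$ and $H_2$ share the $n/2-1$ orders $6,10,\dots,2n-2$. The multiplicity of $H_1$ in $H_3$ is the number of partitions of $n-1$ into parts 2 and 3, which is at most $(n+5)/6<n/2-1$.
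\end{proof}

Replacing $\la$ by its dual if necessary, we can make it \emph{normalized}, in the following sense: $a_1\ge a_{n-1}$, and if $a_1=a_{n-1}$ and $\la$ is not a multiple of $\theta$, then $a_h>0$ for some $2\le h\le n/2$. Suppose that $\la$ is normalized and $c=a_{n-1}\ge1$. Then $b=1$, the first term of (\ref{dec}) is $V_s\otimes K_0$, and
\begin{equation}\label{delta}
t-s=\sum_{h=1}^{n-3}a_hh(n-2-h)-(n-1)c.
\end{equation}
Since $h(n-2-h)\ge n-3$ in this range, we obtain
\begin{equation}\label{bound}
t-s\ge-2c,\qquad\text{and}\qquad t-s\ge n-3-2c\quad\text{if $n\ge5$ and $\la\ne c\theta$}.
\end{equation}

\begin{proposition}\label{positive}
For $n\ge4$, the weight $\la$ has no positive gaps.
\end{proposition}

\begin{proof}
Take $\la$ normalized. We use induction on $n$, and then on $c=a_{n-1}$. By Theorem \ref{rect}, Proposition \ref{three} and induction, $K_0=P^\ell_\la$ is dense unless it is of the form $M(1,1,t)=V_t$. In the latter case $t<s$.

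If $c=0$, then $b\ge2$, so $G(b,s)$ is dense. When $t\le bs$, apply Lemma \ref{tensor} to $G(b,s)\otimes V_t$. When $t>bs$, the module $K_0$ is dense, and we apply the lemma to $K_0\otimes V_{bs}$. Both products are submodules of $P_\la$ of degree $N$.

Now let $c\ge1$. For $\la=\theta$ we have $P_\la=V_n\otimes V_{n-2}$, whose only gap is 0. For any other $\la$, the module $K_0$ is dense, because $a_1\ge c$ and $\ell\ge3$. By Lemma \ref{tensor}, there is no gap $j\ge\max(1,s-t)$. Since $N\equiv s-t$ (mod 2), we are done whenever $s-t\le2$.

By (\ref{delta}) and (\ref{bound}), this covers all weights with $c\le2$ except for $2\theta$ and, when $n=4$, the weights $[2,a_2,2]$ and $[3,a_2,2]$. For these, $s-t\le4$, so only the order 2 or the order 1 is in question. Lemma \ref{ends} shows that $2\theta$ has no gaps at all. For $n=4$, the orders of $H_1$, $H_2$, $H_3$ are $\{3\}$, $\{6,2\}$, $\{9,5,3\}$, each with multiplicity one. Hence 1 is an order of $P_{[3,0,2]}$, by (\ref{pieri}). Adding $a_2\om_2\in\I$ completes the case $c=2$.

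Finally, if $c\ge3$, then $\la-2\theta$ has no positive gaps by induction. Since $2\theta$ has no gaps, Lemma \ref{sum} gives the result.
\end{proof}

It remains to decide when $\la\in\I$, so \emph{we now assume that $N$ is even}. We record a consequence of Propositions \ref{three} and \ref{positive}. If $\mu$ is a nonrectangular weight of some $\SL_m$, then the orders of $P^m_\mu$ include one of the pairs $\{1,3\}$, $\{2,4\}$, $\{4,6\}$. Therefore:
\begin{equation}\label{star}
\text{$P^m_\mu$ shares an order with any dense module of the same parity and degree $\ge6$.}
\end{equation}

Expanding (\ref{weyl}) gives the following multiplicities $c_{N/2}-c_{N/2-1}$ of $V_0$. The length of each weight determines $n$.
\begin{equation}\label{table}
\begin{array}{c|l}
0&[1,1,1],\ [1,0,3,0],\ [0,2,1,0],\ [2,2,0,0,0],\\
 &[0,1,1,0,0,0],\ [0,1,0,1,0,0]\\ \hline
1&[1,2,1],\ [5,1,1],\ [4,1,2],\ [1,2,0,0],\ [2,0,3,0],\ [0,4,1,0],\\
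 &[2,0,0,2,0],\ [2,2,0,0,0,0,0]\\ \hline
2&[0,2,3,0],\ [2,1,0,2]\\ \hline
3&[3,0,3,0]\\ \hline
4&[2,0,0,0,0,2,0]
\end{array}
\end{equation}

\begin{proposition}\label{four}
Theorem \ref{main} holds for $n=4$.
\end{proposition}

\begin{proof}
Here $a_1+a_3$ is even, and $4\om_1,\om_2,4\om_3\in\I$. Up to duality, there are three types of weights.

Let $\la=[a,e,0]$. If $4\mid a$, then $\la\in\I$, so assume $a\equiv2$ (mod 4). A standard tableau of shape $(a+2,2)$ has at most two descents. Thus (\ref{dec}) and Proposition \ref{three} give the first two of the following identities, and (\ref{weyl}) gives the third:
\begin{align*}
P_{[a,1,0]}&=G(2,a+2)\otimes V_a,\\
P_{[a,2,0]}&=\big(G(2,a+4)\otimes V_a\big)\oplus\big(V_{a+4}\otimes G(2,a)\big),\\
P_{[2,e,0]}&=G(2,e)\otimes G(2,e+3).
\end{align*}
In each product, the orders of the two factors lie in different classes modulo 4, so these weights are not in $\I$. The case $a\ge6$, $e\ge3$ reduces to $[6,3,0]$. This weight is in $\I$, because its second term in (\ref{dec}) is $V_{12}\otimes P^3_{[6,1]}$.

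Let $\la=[a,0,c]$. For $c=1$ we have $P_\la=V_{a+3}\otimes G(2,a)$, so $\la\in\I$ if and only if $a\equiv3$ (mod 4). If $c=2$ and $4\mid a$, then by (\ref{cayley}), $H_a$ contains $V_6$ once and does not contain $V_2$, while $H_{a-1}$ contains $V_3$ once. Hence $\la\notin\I$, by (\ref{pieri}). Up to duality, every other pair $(a,c)$ is obtained by adding multiples of 4 to the entries of one of
$$(0,0),\quad(3,1),\quad(2,2),\quad(3,3),\quad(5,5)=(2,2)+(3,3),\quad(6,4)=(3,1)+(3,3).$$
By Lemma \ref{ends}, all of these give weights in $\I$.

Finally, let $\la=[a,e,c]$ with $a,e,c\ge1$. If $[a,0,c]\in\I$, then $\la\in\I$. Otherwise $\la=[1,1,1]$, or $\la$ reduces to one of $[1,2,1]$, $[5,1,1]$, $[4,1,2]$. These four weights are in (\ref{table}).
\end{proof}

\begin{proposition}\label{corners}
If $n\ge5$ and at least three of the $a_h$ are positive, then $\la\in\I$.
\end{proposition}

\begin{proof}
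Take $\la$ normalized, and let $c=a_{n-1}$. The module $K_0$ comes from a nonrectangular weight of $\SL_\ell$, and $s\ge6$. If $c=0$, then $G(b,s)$ and $K_0$ have a common order by (\ref{star}).

Let $c\ge1$. Subtracting a multiple of $2\theta\in\I$, we can assume $c\le2$. If $t\ge s$, then $s$ is an order of $K_0$, and so $\la\in\I$. Since $t-s$ is even, (\ref{bound}) gives $t\ge s$ unless $n=5$ and $c=2$.

For $n=5$, by (\ref{gens}) we can assume $a_1,a_4\in\{1,2\}$. This leaves $\la=[2,a_2,a_3,2]$, where we may take $a_2\ge a_3$. Here $t-s=2a_2-4$, so only $a_2=1$ remains. The weight $[2,1,0,2]$ is in (\ref{table}), and $[2,1,1,2]=[2,1,1,0]+2\om_4$ is in $\I$ by the case $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the previous propositions, we are left with $n\ge5$ and $\la=a\om_k+c\om_\ell$, where $k<\ell$ and $a,c\ge1$. Duality exchanges $k$ and $b=n-\ell$, so we can assume $k\le b$. We have
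$$K_0=M(a,k,\ell-k),\qquad t=ak(\ell-k),\qquad s=ak+c\ell.$$

\emph{Case 1: $b\ge3$.} Suppose $t\ge5$. Then $s\ge ak+(\ell-k)+1\ge6$, so $G(b,s)$ has no gaps in the interval $[5,bs-4]$. The module $K_0$ has an order in this interval: either $K_0=V_t$ with $t<s$, or $K_0$ is dense and has one of the orders $5,6,7,8$. Thus $\la\in\I$.

Suppose next that $s-t\ge5$. We use the second term of (\ref{dec}), where $G(b-1,s)$ is dense. If $\ell\ge3$, then $P^{\ell+1}_\la$ has no positive gaps, while $V_s\otimes K_0$ has no order below $s-t$. By (\ref{K}), $K_1$ has the orders 1 and 3, or the orders 2 and 4, so it shares an order with $G(b-1,s)$. If $\ell=2$, then $s-t=2c$, so $c\ge3$, and the same conclusion follows from Proposition \ref{three} and (\ref{star}).

Hence $\la\notin\I$ requires that $t\le4$, that $s\le t+4$, and that $t$ be a gap of $G(b,s)$. By Lemma \ref{gauss}, the possible partitions $\la$ are the following.
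\begin{itemize}
\item For $t=1$: $(2,1)$ with $n$ odd, and $(3,2)$ with $n=5$.
\item For $t=2$, where we need $s=4$, $b=4$, or $b=s=6$: $(3,1)$ and $(2,1,1)$ with any $b\ge3$, $(2,2,1)$ with $n=7$, and $(4,2)$ with $n=6,8$.
\item For $t=4$, where we need $b=3$ and $s=6$: $(5,1)$ with $n=5$, $(2,2,1,1)$ with $n=7$, and $(2,1^4)$ with $n=8$.
\end{itemize}
For the hooks on this list, $P_\la=G(b,s)\otimes V_t$, so they are not in $\I$. The other five weights are in (\ref{table}).

\emph{Case 2: $b=k=2$.} If $n$ is even, then $\la\in\I$ by (\ref{gens}). Let $n$ be odd. Then $\I$ contains $2\om_2$ and $2\om_{n-2}$. It also contains $\om_2+\om_{n-2}$, whose first term is $G(2,n)\otimes G(2,n-4)$. This covers $a+c$ even, so by duality we can assume that $a$ is even and $c$ is odd.

For $n\ge7$, we have $2\om_2+\om_{n-2}\in\I$, since both factors of its first term $G(2,n+2)\otimes M(2,2,n-4)$ have the order 6. Hence $\la\in\I$. For $n=5$, either $\la=[0,2,1,0]$, or $\la$ reduces to $[0,4,1,0]$ or $[0,2,3,0]$, and we use (\ref{table}).

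\emph{Case 3: $b=2$ and $k=1$.} The first term is $G(2,s)\otimes G(a,n-3)$, and $a(n-3)$ is even. If $a\ge3$ and $n\ge6$, then $G(a,n-3)$ has the order 8 and at least one of the orders 6 and 10. Since $s\ge7$, one of these is an order of $G(2,s)$. Thus we can assume that $a\le2$ or $n=5$.

If $c=1$, then $\la$ is a hook and $P_\la=G(2,a+n-2)\otimes G(a,n-3)$. For $a=1$, the two factors share an order if and only if $n\equiv3$ (mod 4). For $a=2$, and for $n=5$, they never do.

If $c\ge2$, we use the first term of the dual weight,
$$V_{2c+a(n-1)}\otimes M(c,2,n-3).$$
By Theorem \ref{rect}, it contains $V_0$ whenever $\delta=2c(n-4)-a(n-1)$ is nonnegative and different from 2. For $a=1$, where $n$ is odd, this holds unless $\la=[1,0,3,0]$. For $a=2$, it holds if $n=7$ or $n\ge9$. If $a=2$ and $n=6$ or $8$, then (\ref{gens}) reduces the problem to $c=2$. Finally, if $n=5$ and $a\ge2$, then $a\om_1$ and $2\om_3$ are in $\I$. This covers $c$ even, and reduces $c$ odd to $[2,0,3,0]$ and $[3,0,3,0]$. All five leftover weights are in (\ref{table}).

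\emph{Case 4: $b=k=1$.} We can assume $a\ge c$. If $c=1$, then $P_\la=V_{a+n-1}\otimes G(a,n-2)$, and $t-s=a(n-3)-(n-1)$. For $a=1$ this is negative, so $\la\notin\I$. For $a=2$, we have $\la\in\I$ if and only if $n\equiv1$ (mod 4). For $a\ge3$, we have $s\ge7$ and $t-s\ge2$. Hence $\la\notin\I$ exactly when $t-s=2$, that is, when $\la=[3,0,0,1]$.

Let $c\ge2$. If $n$ is odd, then (\ref{gens}) and duality reduce the pair $(a,c)$ to $(2,2)$, $(3,2)$, or $(3,3)$. If $n$ is even, then $a+c$ is even. Subtracting multiples of $2\theta$ and $4\om_1$ leads to $(2,2)$, $(4,2)$, $(3,3)$, or a pair $(a',1)$ with $a'\ge3$. By Lemma \ref{ends} and the previous paragraph, $\la\in\I$.

The weights found to lie outside $\I$ in the four cases are exactly those listed in the statement for $n\ge5$.
\end{proof}

\end{document}
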